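\documentclass[a4paper,11pt]{article}
\usepackage{jcappub,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\boldmath Maximal fractal dimension in a tunneling universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The quasiclassical dynamics of an oscillating universe model, in
which chaos has so far been inferred from simulations, is proved to be chaotic
whenever the barrier is sufficiently high compared with the uncertainty
product. Its constraint surfaces then contain horseshoes of Hausdorff dimension
arbitrarily close to the maximal value. In a range of parameters that includes
the potential shape used in earlier numerical work, the boundary between
tunneling and non-tunneling initial values has dimension exactly two in the
plane, so that the uncertainty exponent is zero. The proof reduces the motion
near the top of the barrier to the area-preserving H\'enon map.}

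\begin{document}
\maketitle

\section{Introduction}

A closed universe with a negative cosmological constant and suitable matter can
oscillate without reaching a singularity \cite{Dabrowski,Graham}. Quantum
mechanics makes such solutions unstable, because the scale factor can tunnel
through the barrier that protects it from collapse \cite{Mithani}. Bojowald and
Petersen \cite{BP} described this process in time by coupling the scale factor
to its quantum fluctuation, and noticed that the outcome depends sensitively on
initial values. Bojowald and Gluckman \cite{BG} then classified the outcomes on
a $50\times50$ lattice of initial values. A fit over one decade of length
scales gave an uncertainty exponent $\epsilon=0.129$, which indicates chaos.

This exponent measures how well the fate of a universe can be predicted. If
initial values are known with accuracy $\delta$, a fraction
$\sim\delta^{\epsilon}$ of them have an uncertain outcome, and
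$\epsilon=D-D_0$ is the codimension of the boundary between outcomes
\cite{McDonald}. Since no choice of time is involved, basin boundaries are a
standard test of chaos in cosmology \cite{Cornish,Bianchi,Collapse}. A finite
lattice cannot determine the limit $\delta\to0$, however, and heuristic
arguments suggest that the true exponent vanishes in non-hyperbolic scattering
\cite{Lau}. The evidence for fluctuation-induced chaos in double-well systems
\cite{Pattanayak,Blum} is numerical as well. We know of no proof of chaos for
the tunneling model.

Here we give such a proof and determine the exponent. We use the Hamiltonian of
\cite{BG} without modification and assume only that the uncertainty product is
small compared with the barrier height. For every sufficiently deep well,
including the very deep wells of cosmological interest that are hard to
simulate, we find horseshoes of nearly full dimension. For a range of wells
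around the one simulated in \cite{BP}, we show that $D_0=2$ in the plane of
initial values at rest. The exponent is then exactly zero, the smallest value
possible.

The proof joins orbits homoclinic to the top of the barrier. The idea of
joining homoclinic orbits at nearby energies is due to Turaev and Shilnikov
\cite{Turaev}; see also \cite{BolotinNegrini,BolotinTreschev}. We rescale the
resulting return map to the H\'enon family, as is done near homoclinic
tangencies \cite{Mora}, and apply theorems of Duarte \cite{Duarte} and
Gorodetski \cite{Gorodetski}. Gorodetski and Kaloshin used the same theorems to
obtain sets of full dimension in the three-body problem \cite{GK}. What is new
here is the construction of the required orbits in the cosmological model, a
fold in their return map caused by the uncertainty relation, and the connection
of this fold to tunneling.

\section{Quasiclassical model}

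In terms of a logarithmic scale factor $\alpha$, the Friedmann equation of the
model reads \cite{BP,BG}
\begin{equation}
 p_\alpha^2+V(\alpha)=p^2\,,\qquad
 V(\alpha)=\frac{e^{4\alpha}}{\beta^2}
 \left(k-2e^{\alpha}+\frac{e^{2\alpha}}{\gamma^2}\right).
\end{equation}
Here $k>0$ is the spatial curvature, $\beta$ and $\gamma$ are determined by the
matter content and the cosmological constant, and $p$ is proportional to the
conserved momentum of a free scalar field. For $\gamma^2\geq k$, a barrier of
height $V_{\max}$ separates a well from the singularity at $\alpha\to-\infty$.
The fluctuation $s=\Delta\alpha$ and its momentum enter through the constraint
\begin{equation}\label{constraint}
 p_\alpha^2+p_s^2+\frac{U}{s^2}
 +\frac12\bigl(V(\alpha+s)+V(\alpha-s)\bigr)+\frac1{12}V''''(\alpha)s^4=p^2\,,
\end{equation}
where $U\geq\hbar^2/4$ is the uncertainty product. The last term gives the
fourth moment its Gaussian value.

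The equations of motion do not contain $p$. In a plane of initial values
$(\alpha,s)$ with fixed momenta, each point therefore solves (\ref{constraint})
for its own value of $p$. We say that a trajectory \emph{tunnels} if
$\alpha+s\to-\infty$ in the future, so that it ends in the free region to the
left of the barrier. Trajectories that get stuck in the channel described in
\cite{BP,BG} have bounded $\alpha+s$ and do not tunnel.

We shift the top of the barrier to $\alpha=0$ and rescale momenta and time so
that its height is one. With $x=\alpha+s$, $y=\alpha-s$ and $z=e^\alpha$, the
constraint becomes
\begin{equation}\label{H}
 H=p_\alpha^2+p_s^2+\frac{u}{s^2}+W=1+h\,,\qquad
 W=\frac{v(x)+v(y)}2+Q\,,\qquad Q=\frac{v_4s^4}{12}\,,
\end{equation}
where $u=U/V_{\max}$, $1+h=p^2/V_{\max}$, $v_n=v^{(n)}(\alpha)$, and
\begin{equation}
 v=Az^4-Bz^5+cz^6\,,\qquad A=5+c\,,\quad B=4+2c\,,\qquad
 \frac{\gamma^2}{k}=\frac{(2+c)^2}{c(5+c)}\,.
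\end{equation}
The range $0<c\leq5/2$ corresponds to $\gamma^2\geq27k/25$, and $c\geq3/2$ to
$\gamma^2\leq49k/39$. The value $\gamma=1.05$, $k=1$ of \cite{BP} satisfies both
conditions. We will use
\begin{gather}
 v'=(1-z)z^4(20+4c-6cz)\,,\qquad
 1-v=(z-1)^2(1+2z+3z^2+4z^3-cz^4)\,,\label{vprime}\\
 2W_x=v'(x)+\frac{s^3}{12}(4v_4+sv_5)\,,\qquad
 2W_y=v'(y)-\frac{s^3}{12}(4v_4-sv_5)\,.\label{Wxy}
\end{gather}
The bottom of the well is at $z_+=(10+2c)/(3c)$, and the equations of motion at
$u=0$ are $\ddot x=-4W_x$, $\ddot y=-4W_y$.

The term $u/s^2$ can be viewed as a centrifugal potential \cite{Eliezer}. Since
$W$ is even in $s$, we may replace $s$ by $\mathbf s\in\mathbb R^2$ and obtain
an analytic Hamiltonian $|\mathbf p|^2+W$ for
$\mathbf q=(\alpha,\mathbf s)\in\mathbb R^3$. The system (\ref{H}) is its
reduction at angular momentum $\sqrt u$ around the $\alpha$-axis. The origin
$P$ is then an equilibrium, with
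$W=1-\lambda^2|\mathbf q|^2/4+\cdots$ and $\lambda^2=40-4c$. For $u=0$, motion
takes place in a plane $(\alpha,s)$ in which $s$ may have either sign.

\section{Tunneling and chaos}

By a horseshoe we mean the suspension of an infinite basic set of a return map,
that is, of a compact, transitive, locally maximal hyperbolic set. A horseshoe
carries symbolic dynamics and positive topological entropy.

\begin{theorem}
Let $\gamma^2\geq27k/25$. There is a $u_0>0$, depending only on $\gamma^2/k$,
such that the following holds whenever $0<U/V_{\max}<u_0$.
\begin{itemize}
\item[(a)] For every $\delta>0$ there is a non-empty open set of values of $p$
for which the three-dimensional constraint surface (\ref{constraint}) contains
a horseshoe of Hausdorff dimension greater than $3-\delta$.
\end{itemize}
If also $\gamma^2\leq49k/39$, then in addition:
\begin{itemize}
\item[(b)] Such horseshoes exist below the barrier, $p^2<V_{\max}$, and follow
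loops on its classically trapped side.
\item[(c)] In the plane of initial values with $p_\alpha=p_s=0$, the boundary
of the set of tunneling data has Hausdorff dimension two. Hence $\epsilon=0$.
\end{itemize}
\end{theorem}

We first construct homoclinic loops of $P$, then compute how trajectories pass
from one loop to the next, and finally follow them out of the trapped region.
The elementary inequalities needed along the way are verified in
Appendix~\ref{app}.

\subsection{Homoclinic loops}

Let $u=h=0$. Each orbit that leaves $P$ behaves like
$e^{\lambda t}(\cos\theta,\sin\theta)$ as $t\to-\infty$ and is labeled by
$\theta$. The direction $\theta=\pi$ gives the classical collapse. The
direction $\theta=0$ gives a full classical cycle $\Gamma_0$, which comes to
rest and returns to $P$. Expanding in $e^{\lambda t}$, we find that the orbits
with $\theta=\pi/4$, $\pi/2$ and $3\pi/4$ start out with
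\begin{equation}\label{start}
 y\sim\frac{v_4(0)s^3}{12\lambda^2}<0\,,\qquad
 \alpha\sim-\frac{v_3(0)s^2}{3\lambda^2}>0\,,\qquad
 x\sim-\frac{v_4(0)s^3}{12\lambda^2}>0\,,
\end{equation}
respectively.

Any other orbit that comes to rest also retraces its path and forms a loop.
Near its turning point we use the section
$\Sigma=\{\mathbf p\cdot\nabla W=0\}$, with a coordinate $\chi$ that labels
gradient lines of $W$ and its momentum $p_\chi$. Initial values at rest form
the curve $p_\chi=0$. (For $u>0$, we replace $W$ by $W+u/s^2$ in this
definition.)

\begin{lemma}\label{loops}
For $0<c\leq5/2$ there is a loop $\Gamma_L$ with $\pi/2<\theta_L<\pi$. For
$3/2\leq c\leq5/2$ we have $\theta_L>3\pi/4$, and there is a loop $\Gamma_R$ in
$\alpha>s$ with $0<\theta_R<\pi/4$. Both loops have $s>0$. Near either
direction $\theta_*$, the orbits leaving $P$ meet $\Sigma$ with
$d\chi/d\theta\neq0$ and
\begin{equation}\label{contact}
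 p_\chi=K(\chi-\chi_*)^m+\cdots\,,\qquad K>0\,,\quad m\mbox{ odd}.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Consider the convex polygons
\[
 D_L=\{-\tfrac65\leq\alpha\leq0,\ |s|\leq\tfrac65,\ \alpha+|s|\leq\tfrac16\}\,,
 \qquad D_R=\{|s|\leq\alpha\leq\alpha_1\}\,,
\]
with $\alpha_1$ so large that $W>1$ on the edge $\alpha=\alpha_1$. In the stated
ranges of $c$, Appendix~\ref{app} shows for each polygon $D$ that
\begin{itemize}
\item[(i)] the set $Z=\{W\geq1\}\cap D\setminus\{P\}$ is non-empty, and
$\nabla W\neq0$ at its points with $W=1$;
\item[(ii)] at each boundary point other than $P$ with $W\leq1$, the derivative
of $W$ along the outward normal of each adjacent edge is negative.
\end{itemize}
As in Seifert's construction \cite{Seifert}, take a shortest curve in $D$ from
$P$ to $Z$ for the Jacobi length $S=\int\sqrt{1-W}\,|d\mathbf q|$. It exists by
compactness. By (ii) the edges are strictly convex in the Jacobi metric, so the
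curve does not touch them and is an orbit. By (i) it comes to rest on $Z$ at a
finite time, say $t=0$. The turning point is not on an edge either, because the
force would point outward there. Replacing $s$ by $|s|$ gives another shortest
curve, which must also be smooth. We can thus assume that $s>0$ throughout,
unless the curve lies on the axis.

The action $\int_{-\infty}^0(|\dot{\mathbf q}|^2/4+1-W)\,dt$ bounds the Jacobi
length from above, with equality on the orbit. Consider a variation of size
$\delta$ that moves the endpoint tangentially to the level line $W=1$.
Extending or truncating the varied curve so that it ends on $Z$ costs only
$O(\delta^3)$. The second variation is therefore non-negative for all such
variations.

Suppose that $d\chi/d\theta=0$. The Jacobi field
$\mathbf j=\partial\mathbf q/\partial\theta$ then vanishes at $t=0$, since its
component along $\nabla W$ vanishes by energy conservation. So $\mathbf j$ is a
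null vector of the second variation, and it must obey the natural boundary
condition $d\mathbf j/dt\parallel\nabla W$ at $t=0$. This makes $\mathbf j$ a
multiple of $\dot{\mathbf q}$, which is false near $P$. Hence
$d\chi/d\theta\neq0$. The same argument with $\mathbf j=(0,\dot\alpha)$ shows
that $\Gamma_0$ is not a shortest curve. Together with (\ref{start}), we obtain
$\pi/2<\theta_L<\pi$ and $0<\theta_R<\pi/4$. The bound $\theta_L>3\pi/4$ is
proved in Appendix~\ref{app}.

The length up to $\Sigma$ satisfies $dS=p_\chi d\chi$, and a point of $\Sigma$
is at Jacobi distance $O(|p_\chi|^3)$ from $Z$. Minimality therefore gives
$S-S_*\geq-O(|p_\chi|^3)$. This implies (\ref{contact}) unless the analytic
function $p_\chi$ vanishes identically, in which case all nearby directions
give shortest curves. But by analyticity, the accumulation points of the
compact set of minimizing directions form an open and closed subset of the
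circle. This subset is empty because $D$ does not contain all directions.
\hfill$\square$

\medskip
We allow $m>1$ below, so that transversality of the loops need not be known.

\subsection{Passage near the top of the barrier}

We now work in $\mathbb R^3$. Write $\mathbf q=\mathbf a+\mathbf b$ and
$\mathbf p=\lambda(\mathbf a-\mathbf b)/2$ to linear order, with symplectic form
$\lambda\,d\mathbf a\wedge d\mathbf b$. An analytic canonical transformation
turns the unstable and stable manifolds of $P$ into $\mathbf b=0$ and
$\mathbf a=0$. On each of them all eigenvalues are equal, so Poincar\'e's
theorem linearizes the flow there. Lifting the two linearizations canonically,
one after the other, gives
\begin{equation}\label{normal}
 H=1-\lambda^2\mathbf a\cdot\mathbf b+O(|\mathbf a|^2|\mathbf b|^2)\,.
\end{equation}
All steps commute with rotations and reflections of $\mathbf s$.

Trajectories arrive through the section $\mathbf b=\delta_0\mathbf n'$ and leave
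through $\mathbf a=\delta_0\mathbf n$, with unit vectors $\mathbf n'$,
$\mathbf n$ and a small fixed $\delta_0$. Primes will mark arriving quantities.
The momenta conjugate to these directions are
$\mathbf m'=\lambda\delta_0\mathbf a_\perp$ and
$\mathbf m=-\lambda\delta_0\mathbf b_\perp$.

\begin{lemma}\label{passage}
For small $h$ and $h\,\mathbf n\cdot\mathbf n'<0$, there is a passage from
$\mathbf n'$ to $\mathbf n$ with
\begin{equation}\label{Phi}
 \mathbf m=\nabla_{\mathbf n}\Phi+O(h^2\ln|h|)\,,\qquad
 \mathbf m'=-\nabla_{\mathbf n'}\Phi+O(h^2\ln|h|)\,,\qquad
 \Phi=\frac h\lambda\ln|\mathbf n\cdot\mathbf n'|\,.
\end{equation}
The errors are analytic. They are uniform on complex neighborhoods of compact
sets of such directions, for $h$ in a small complex sector.
\end{lemma}

\noindent\emph{Proof.} Prescribe $\mathbf b(0)=\delta_0\mathbf n'$ and
$\mathbf a(T)=\delta_0\mathbf n$. By (\ref{normal}), the functions
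$e^{\lambda(T-t)}\mathbf a$ and $e^{\lambda t}\mathbf b$ have time derivatives of
order $e^{-\lambda T}$ as long as they are bounded. For large $T$, their
integral equations therefore define a contraction, also for complex data and
bounded ${\rm Im}\,T$. Its fixed point satisfies
\[
 \mathbf a(0)=\delta_0e^{-\lambda T}\bigl(\mathbf n+O(Te^{-\lambda T})\bigr)\,,
 \qquad
 \mathbf b(T)=\delta_0e^{-\lambda T}\bigl(\mathbf n'+O(Te^{-\lambda T})\bigr)\,.
\]
Solving
$h=-\lambda^2\delta_0^2e^{-\lambda T}(\mathbf n\cdot\mathbf n'+O(Te^{-\lambda T}))$
for $T$ gives (\ref{Phi}). \hfill$\square$

\medskip
For planar motion with $h>0$, the leading order of (\ref{Phi}) reads
\begin{equation}\label{planar}
 \theta=\theta'-\pi-\arctan(\lambda p_\theta'/h)\pmod{2\pi}\,,
\end{equation}
where $p'_\theta$ is conjugate to $\theta'$. Lemma~\ref{loops} can be expressed
in the same coordinates. The stable manifold of $P$ meets $\Sigma$ in the mirror
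image of (\ref{contact}) under $p_\chi\to-p_\chi$. Since the flow preserves
areas, an orbit that leaves on the unstable manifold near $\theta_*$ returns
with
\begin{equation}\label{return}
 p'_\theta\sim2p_\chi\frac{d\chi}{d\theta}\sim K'(\theta-\theta_*)^m\,,\qquad
 K'>0\,.
\end{equation}
If $m>1$, the two curves are tangent and $d\theta'/d\theta=1$ at $\theta_*$.

\subsection{The classical cycle}

Near the direction of $\Gamma_0$, we write
$\mathbf n\propto(1,\boldsymbol\tau)$, with momentum $\boldsymbol\mu$.

\begin{lemma}\label{cycle}
For $\boldsymbol\tau=O(\nu)$ and $\boldsymbol\mu,h=O(\nu^3)$ with small $\nu$,
the flow along $\Gamma_0$ gives
\begin{equation}\label{cubic}
 \boldsymbol\tau'=-\boldsymbol\tau+O(\nu^3)\,,\qquad
 \boldsymbol\mu'=-\boldsymbol\mu-\mathcal C|\boldsymbol\tau|^2\boldsymbol\tau
 +O(\nu^4)\,,\qquad\mathcal C\neq0\,.
\end{equation}
\end{lemma}

\noindent\emph{Proof.} The linearized equation for $\mathbf s$ has the solution
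$\boldsymbol\tau\dot\alpha/\lambda$, which decays at both ends and is odd in
time. Together with symplecticity and the symmetry of $\mathbf s$, this gives
the form (\ref{cubic}). It remains to show that the stable and unstable
manifolds of $P$ have exactly cubic contact along $\Gamma_0$.

For planar motion, $I=\frac12\dot\alpha\dot s+\frac12(v(x)-v(y))$ obeys
$\dot I=-\dot\alpha Q_s-\dot sQ_\alpha$. On the unstable manifold we have
$s=\tau\dot\alpha/\lambda+O(\tau^3)$, so that on the section $\dot\alpha=0$
\[
 I=-\frac{\tau^3}{3\lambda^3}\int_{-\infty}^0v_4\dot\alpha^4dt+O(\tau^5)\,,
 \qquad \dot s=\frac{\tau\ddot\alpha}{\lambda}+O(\tau^3)\,.
\]
Here $(I,\dot s)$ are coordinates on the section, and the stable manifold is
obtained by $\dot s\to-\dot s$. The contact is therefore exactly cubic if
$\int v_4(1-v)^{3/2}d\alpha\neq0$, integrated from $0$ to the classical turning
point.

The same integral with $v'$ in place of $v_4$ vanishes, and
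$v_4-216v'=z^4(455Bz-608A)$. So we only need the mean of $z$ for the weight
$z^3(1-v)^{3/2}dz$ to exceed $608A/(455B)$. This weight increases on $[1,z_+]$,
and the rest of its support lies beyond $z_+$. The mean is therefore at least
$(1+z_+)/2=5B/(12c)$. This suffices because $B^2\geq4Ac$ implies
$2275B^2>7296Ac$. \hfill$\square$

\medskip
We now consider trajectories that alternate between $\Gamma_0$ and one loop
$\Gamma_*\in\{\Gamma_L,\Gamma_R\}$. Let $\varsigma$ be the sign of
$\cos\theta_*$. Lemma~\ref{passage} requires $\varsigma h<0$, and we set
\begin{equation}\label{scaling}
 h=-\varsigma\lambda\nu^3\,,\qquad\sqrt u=\ell\nu^4\,.
\end{equation}
We keep $u$ fixed and use $\ell$, of order one, to parameterize $p$. Then
$\nu\to0$ as $u\to0$.

Near $\Gamma_*$ we write $\mathbf n\propto(\varsigma,\mathbf r)$, with momentum
$\mathbf w$, so that the loop has $r=r_*=|\tan\theta_*|$. For both passages,
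\[
 \Phi=-\nu^3\,\mathbf r\cdot\boldsymbol\tau
 +\tfrac12\varsigma\nu^3\ln(1+r^2)+O(\nu^3\tau^2)\,.
\]
We remove the second term by defining
\begin{equation}\label{Pi}
 \mathbf w=\frac{\varsigma\nu^3\mathbf r}{1+r^2}+\nu^4\boldsymbol\Pi\,,\qquad
 \mathbf w'=-\frac{\varsigma\nu^3\mathbf r'}{1+r'^2}+\nu^4\boldsymbol\Pi'\,.
\end{equation}
Up to relative errors $O(\nu)$, the passage into $\Gamma_0$ gives
$\boldsymbol\tau=\nu\boldsymbol\Pi'$ and $\boldsymbol\mu=-\nu^3\mathbf r'$. The
passage out of it gives $\boldsymbol\mu'=\nu^3\mathbf r$ and
$\boldsymbol\tau'=-\nu\boldsymbol\Pi$. By (\ref{cubic}), a complete classical
cycle therefore acts as
\begin{equation}\label{flight}
 \mathbf r=\mathbf r'-\mathcal C|\boldsymbol\Pi'|^2\boldsymbol\Pi'+O(\nu)\,,
 \qquad\boldsymbol\Pi=\boldsymbol\Pi'+O(\nu)\,,\qquad
 \mathbf r\times\boldsymbol\Pi=\ell\,.
\end{equation}

Let $\xi$ and $\eta$ be the radial components of $\boldsymbol\Pi'$ and
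$\boldsymbol\Pi$. After reduction, (\ref{flight}) is an area-preserving map
$r=\mathcal F(r',\xi,\ell)$, $\eta=\mathcal G(r',\xi,\ell)$. In the limit
$u\to0$,
\[
 \mathcal F^2=r'^2+\mathcal C\varpi\,(\mathcal C\varpi^2-2r'\xi)\,,\qquad
 \varpi=\xi^2+\ell^2/r'^2\,.
\]
This function has a fold. At $r'=r_*$,
$\xi=\xi_*=\frac12(r_*/\mathcal C)^{1/3}$ and $\ell=\ell_*=\sqrt3\,r_*|\xi_*|$,
we find
\begin{equation}\label{fold}
 \mathcal F=r_*\,,\qquad\mathcal F_\xi=0\,,\qquad\mathcal F_{\xi\xi}>0\,,\qquad
 \mathcal F_\ell>0\,,\qquad\mathcal G=-\xi_*\,.
\end{equation}
Thus $\ell_*$ marks the uncertainty beyond which these trajectories can no
longer return to $\Gamma_*$ after a classical cycle.

\subsection{Horseshoes}

The flow along $\Gamma_*$ maps $(r,w)$ to $(r',w')$ and is analytic in $r$, $w$,
$h$ and $u$. Inserting (\ref{Pi}), with $\vartheta=r-r_*$, we obtain
\begin{equation}\label{loop}
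 g_0(\vartheta)+\nu^3g_1(\vartheta)+\nu^4\bigl(g_2(\vartheta)\eta-\xi\bigr)
 +O(\nu^6)=0
\end{equation}
with analytic functions $g_i$. By (\ref{return}), $g_0\sim g\vartheta^m$ with
$g>0$. If $m>1$, area preservation and $d\theta'/d\theta=1$ give $g_2(0)=1$.

\begin{lemma}\label{kick}
On a fixed complex neighborhood of $(\eta,\xi,\ell)=(-\xi_*,\xi_*,\ell_*)$, there
is a real analytic solution of (\ref{loop}) with $r,r'\to r_*$ uniformly as
$u\to0$. There is a scale $\kappa(u)\to0$ such that the derivatives of
$r/\kappa$ and $r'/\kappa$ with respect to $\eta$ and $\xi$ converge uniformly,
and the limit of $r_\xi/\kappa$ is non-zero.
\end{lemma}

\noindent\emph{Proof.} For $m=1$ this is the implicit function theorem, with
$\kappa=\nu^4$. For $m\geq3$, let $g_1\sim\tilde g\vartheta^j$, where $j=\infty$
if $g_1=0$. Since $m$ is odd, $4j\neq m$. Substituting $\vartheta=\rho\Theta$ and
dividing (\ref{loop}) by $N$ gives the following limits:
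\[
\begin{array}{l|c|c|l}
 \mbox{case}&\rho&N&\mbox{limit of (\ref{loop})}\\\hline
 4j>m&\nu^{4/m}&\nu^4&g\Theta^m+\eta-\xi=0\\
 4j<m,\ j\mbox{ odd}&\nu^{1/j}&\nu^4&\tilde g\Theta^j+\eta-\xi=0\\
 4j<m,\ j\mbox{ even}&\nu^{3/(m-j)}&\rho^m&g\Theta^m+\tilde g\Theta^j=0
\end{array}
\]
Because $\eta-\xi$ is close to $-2\xi_*\neq0$, each limit has a simple non-zero
real root, which persists for small $u$. Differentiating (\ref{loop}) proves the
claim for $r$, with $\kappa=\rho\nu^4/N$ evaluated at $\ell_*$. The claim for
$r'$ follows because $\nu^4/\kappa\to0$. \hfill$\square$

\medskip
We can now use $(\eta,\xi)$ as coordinates. The full return map
$(\eta,\xi)\mapsto(\bar\eta,\bar\xi)$ is given by
\begin{equation}\label{map}
 \bar\eta=\mathcal G\bigl(r'(\eta,\xi),\xi,\ell\bigr)\,,\qquad
 r(\bar\eta,\bar\xi)=\mathcal F\bigl(r'(\eta,\xi),\xi,\ell\bigr)\,.
\end{equation}
By (\ref{fold}) and the implicit function theorem, for small $u$ there is a
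point $(\eta_0,\xi_0,\ell_0)$ near $(-\xi_*,\xi_*,\ell_*)$ that is fixed by
(\ref{map}) and has $\mathcal F_\xi=0$. We set $\eta=\eta_0+\kappa Y$,
$\xi=\xi_0+\kappa X$ and $\ell=\ell_0+\kappa^2M$. The radii then vary by
$O(\kappa^2)$, and a Taylor expansion of (\ref{map}) gives
\begin{equation}\label{rescaled}
\begin{split}
 \bar Y&=\mathcal G_\xi X+o(1)\,,\\
 \frac{r_\eta}{\kappa}\bar Y+\frac{r_\xi}{\kappa}\bar X
 &=\mathcal F_\ell M+\frac12\mathcal F_{\xi\xi}X^2
 +\mathcal F_{r'}\left(\frac{r'_\eta}{\kappa}Y+\frac{r'_\xi}{\kappa}X\right)+o(1)\,.
\end{split}
\end{equation}
Area preservation of the two steps implies $\mathcal F_{r'}\mathcal G_\xi=1$ and
$r'_\eta=-r_\xi$. After affine changes of $X$, $Y$ and $M$, the limit of
(\ref{rescaled}) is therefore the H\'enon family
\begin{equation}\label{Henon}
 (Y,X)\mapsto(X,\,-Y+M-X^2)\,.
\end{equation}
The convergence is uniform on compact complex sets. It therefore holds with all
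derivatives, including those with respect to $M$.

For $M>-1$, the map (\ref{Henon}) has a saddle $O$ at
$X=Y=X_O=-1-\sqrt{1+M}$. We use two published results.
\begin{itemize}
\item[(D)] There are values of $M$ at which $O$ has a quadratic homoclinic
tangency that unfolds generically with $M$. (Such values are dense in the
Newhouse intervals constructed in \cite{Duarte}.)
\item[(G)] Suppose that a smooth one-parameter family of area-preserving maps
generically unfolds a quadratic homoclinic tangency of a saddle $O$. Then for
every $\delta>0$ there is an open set of parameters, accumulating at the
tangency, for which $O$ belongs to a basic set $\Delta$ with
$\dim_{\rm H}\Delta>2-\delta$ \cite{Gorodetski}. The construction is local; see
also \cite{GK}.
\end{itemize}
A generic unfolding persists under small smooth perturbations of the family. By
(D), for every sufficiently small $u$ the family (\ref{map}) contains one, so
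(G) applies with the same $u$ for all $\delta$. The flow direction adds one to
the dimension of $\Delta$. Choosing $\Gamma_*=\Gamma_L$ proves part (a) of the
theorem. Choosing $\Gamma_*=\Gamma_R$, for which $h<0$, proves part (b).

\subsection{Dimension of the basin boundary}

Now let $3/2\leq c\leq5/2$ and $\Gamma_*=\Gamma_L$, so that $h>0$. We denote the
stable and unstable curves of the saddle of (\ref{map}) by $\mathcal W^s(O)$ and
$\mathcal W^u(O)$.

\begin{lemma}\label{escape}
For small $u$ and $M$ near a value given by (D), $\mathcal W^u(O)$ meets an open
set of tunneling trajectories. Moreover, $\mathcal W^s(O)$ crosses the curve of
initial values at rest near the turning point of $\Gamma_R$.
\end{lemma}

\noindent\emph{Proof.} We follow an arc of $\mathcal W^u(O)$ through four
stages.

\emph{Leaving the H\'enon region.} The set $X<Y<X_O$ is forward invariant under
(\ref{Henon}), its orbits go to infinity, and it contains one branch of the
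unstable curve. For small $u$, $\mathcal W^u(O)$ therefore contains an arc from
$O$ to a point with large $|X|$ and $Y=O(|X|)$. Fix a small box
$|\xi-\xi_0|\leq\delta_1$, $|\eta-\eta_0|\leq\delta_2$, independent of $u$, with
$\delta_1/\delta_2$ so small that $\bar\eta$ stays in the allowed range. As long
as such a point and its image lie in the box, (\ref{fold}) and (\ref{map}) imply
$|\bar X|\geq{\rm const}\cdot X^2$ and $\bar Y=O(|X|)$. Iterating the arc, we
obtain an arc in the box that connects $O$ to $|\xi-\xi_0|=\delta_1$.

\emph{Following $\Gamma_L$.} Since the fold is a minimum, the next classical
cycle maps the end of this arc to $r>r_*+\delta_3$, with $\delta_3>0$
independent of $u$. Along the whole arc, $w=O(h)$. Because $r=-\tan\theta$, the
end of the arc has $\theta<\theta_L$. By (\ref{return}), it returns with
$p'_\theta$ negative and bounded away from zero. Along the returning arc,
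$p'_\theta/h$ therefore runs from its value on $O$ to arbitrarily large negative
values as $u\to0$. Wherever this ratio is bounded, (\ref{return}) gives
$\theta'\to\theta_L$.

\emph{Following $\Gamma_R$.} Since $\sqrt u/h=O(\nu)$, the next passage becomes
planar as $u\to0$. The orbit $O$ itself leaves in the direction $\theta=o(1)$.
By (\ref{planar}), the arc then sweeps any compact interval of directions in
$(0,\theta_L-\pi/2)$, with $p_\theta=O(h)$. Lemma~\ref{loops} gives
\[
 0<\theta_R<\pi/4<\theta_L-\pi/2\,,
\]
so the arc covers a fixed neighborhood of $\theta_R$. By (\ref{contact}), it
crosses the curve $p_\chi=0$ near the turning point of $\Gamma_R$. By
(\ref{return}), it returns with values of $p'_\theta$ that have both signs and
are bounded away from zero at its two ends.

\emph{Tunneling.} One point of the arc thus has
$\lambda p'_\theta/h=\tan\theta_R$ and $\theta'=\theta_R+o(1)$. By
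(\ref{planar}), it leaves $P$ arbitrarily close to the classical collapse
$\theta=\pi$, along which $\dot\alpha\to-2$. For $x\leq0$, the force in
$\mathbb R^3$ is bounded by a constant times $e^{4x}$. All data with
sufficiently negative $x$ and $\dot\alpha+|\dot{\mathbf s}|<-1$ therefore
tunnel. This set is open, and the collapsing solution enters it. The first claim
follows.

The passage (\ref{Phi}), the cycle (\ref{flight}), the loop relation
(\ref{return}) and the H\'enon limit all keep their form under time reversal.
The first three stages, applied backward in time to $\mathcal W^s(O)$, prove the
second claim. \hfill$\square$

\medskip
To prove part (c), fix $\delta>0$ and a value of $p$ in the open set given by
(G). For an area-preserving map, the stable and unstable dimensions of $\Delta$
are equal and add up to $\dim_{\rm H}\Delta$ \cite{McCluskey,PalisTakens}. Every
neighborhood of $O$ in $\mathcal W^u(O)$ therefore meets $\Delta$ in a set of
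dimension greater than $1-\delta/2$.

By Lemma~\ref{escape}, a forward iterate of an arc $\mathcal B$ of initial
values at rest crosses the local stable curve of $O$. The stable leaves of
$\Delta$ extend to a $C^1$ foliation \cite{PalisTakens}. Projection along this
foliation is Lipschitz and maps the iterated arc onto a neighborhood of $O$ in
$\mathcal W^u(O)$. The points of $\mathcal B$ on stable leaves of $\Delta$
therefore form a set of dimension greater than $1-\delta/2$. Their trajectories
remain bounded and do not tunnel.

Next, take a short curve of tunneling data transverse to $\mathcal W^u(O)$,
which exists by Lemma~\ref{escape}. By the inclination lemma, its preimages
accumulate on $\mathcal W^s(O)$, and hence on every stable leaf of $\Delta$. We
discard the countably many leaves that correspond to local extreme values of the
projection. Near any intersection with a remaining leaf, $\mathcal B$ has points
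on both sides of that leaf, and so it meets the preimages. These intersections
are therefore limits of tunneling data.

The arcs $\mathcal B$ for different $p$ lie on level curves of $u/s^2+W$ in the
plane $p_\alpha=p_s=0$. For an open interval of levels, each curve thus meets
the boundary of the tunneling set in dimension greater than $1-\delta/2$. The
slicing inequality for Lipschitz functions \cite[2.10.25]{Federer} shows that
the boundary has dimension at least $2-\delta/2$. Since $\delta$ is arbitrary
and $u$ does not depend on it, the Hausdorff dimension is two. The box-counting
dimension $D_0$ cannot be smaller, so $\epsilon=2-D_0=0$. This completes the
proof of the theorem.

\section{Conclusions}

We have proved that quantum fluctuations make the quasiclassical dynamics of an
integrable universe model chaotic, however small the uncertainty product is. The
boundary of the tunneling set is as large as it can be in the sense of
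dimension. In a window of initial values around the turning point of $\Gamma_R$,
on the outer wall of the trapped region, the fraction of data within $\delta$ of
this boundary decreases more slowly than any power of $\delta$. A positive
exponent measured in such a window is an effect of finite resolution.

The proof also gives a precise form to the suggestion in \cite{BG} that the
fourth moment matters for chaos. The correction $Q$ supplies the coefficient
$\mathcal C$ in (\ref{cubic}), which would vanish without it, and it creates the
wall at which $\Gamma_L$ turns around. The uncertainty product supplies the
fold. By (\ref{scaling}), the two effects balance at
$|p^2/V_{\max}-1|\sim(U/V_{\max})^{3/8}$.

The result has limits. The threshold $u_0$ is not explicit and our values of
$p^2$ are close to $V_{\max}$, so we do not determine the exponent in the
particular window sampled in \cite{BG}. The horseshoes in part (b) lie below the
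barrier, but those used for part (c) lie slightly above it. The non-tunneling
data that we exhibit oscillate forever, and we have not studied the boundary of
the set of trajectories stuck in the channel. Finally, the theorem concerns the
quasiclassical equations. On $\Gamma_L$ the fluctuation becomes of order one,
where moments beyond those in (\ref{constraint}) may be important for the full
quantum dynamics.

\appendix
\section{Estimates for the potential}\label{app}

We take $s\geq0$ by symmetry. Since $v$ is affine in $c$, linear inequalities
need to be checked only at the ends of the range of $c$, where
\[
\begin{array}{c|l|l}
 c&v_4/z^4&v_5/z^4\\\hline
 0&1280-2500z&5120-12500z\\
 3/2&1664-4375z+1944z^2&6656-21875z+11664z^2\\
 5/2&1920-5625z+3240z^2&7680-28125z+19440z^2
\end{array}
\]
For $0\leq c\leq5/2$, these expressions give
\begin{itemize}
\item $v_4\leq7.3$ for $z\leq1$, and $v_4\leq0$ for $0.512\leq z\leq1$;
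\item $v_5>0$ for $z\leq0.36$, and $v_5<0$ at $z=1$;
\item $3v_5\leq8v_4$ for $0.3\leq z\leq0.512$.
\end{itemize}
The factor $z^4(20+4c-6cz)$ in (\ref{vprime}) increases for $z\leq1.6$.

\paragraph{The polygon $D_L$, for $0<c\leq5/2$.}
We have $W_\alpha=\frac12(v'(x)+v'(y))+v_5s^4/12$. On the edge $\alpha=0$,
(\ref{vprime}) gives $v'(s)+v'(-s)<0$, so $W_\alpha<0$ for $s>0$. On the edge
$\alpha=-6/5$, all three terms are non-negative and $v'(y)>0$, so $W_\alpha>0$.

On the edge $x=1/6$, we have $s\leq6/5$ and $0.355\leq z\leq1$. For $c=0$, the
bounds $v_4\leq7.3$, $v_5\leq11$ and $v'(1/6)<-7.06$ in (\ref{Wxy}) give
$2W_x<-7.06+6.11$. For $c=5/2$, the bounds $v_4\leq5.4$, $v_5\leq2.4$ and
$v'(1/6)<-4.33$ give $2W_x<-4.33+3.53$. Hence $W_x<0$.

On the edge $s=6/5$, $v_4$ increases with $\alpha$, $v(x)$ decreases, and
$v(y)>0$. Therefore
\[
 W>\tfrac12v(\tfrac16)+0.1728\,v_4(-\tfrac65)>0.267+0.1728\cdot4.27>1\,.
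\]
This proves (ii) and $Z\neq\emptyset$.

At a point of $Z$ we have $Q\geq(1-v(y))/2>0$, because $v(x)\leq1$. Thus $v_4>0$
and $z<0.512$, which gives $v(y)<1/4$ and $Q>3/8$. Now $v_4\leq7.3$ implies
$s>0.88$, and so $v'(y)\leq30e^{4y}<0.07$. Finally,
\[
 2W_y=v'(y)-Q\left(\frac4s-\frac{v_5}{v_4}\right)
 <0.07-\frac38\left(\frac{10}3-\frac83\right)<0\,,
\]
which proves (i).

\paragraph{The polygon $D_R$, for $3/2\leq c\leq5/2$.}
On the edge $y=0$, the condition $W_y>0$ means $(4v_4-\alpha v_5)/z^4<0$ for
$\alpha>0$. For $n\geq2$, the coefficient of $\alpha^n/n!$ in this function is
$625B(5n-4)-1296c\,2^n(3n-4)$, which is negative for $n\geq3$. The function is
therefore bounded above by
\begin{align*}
 &-3068+1607\alpha+5349\alpha^2-4939\alpha^3&&(c=3/2)\,,\\
 &-1860+4425\alpha+3915\alpha^2-11287\alpha^3&&(c=5/2)\,.
\end{align*}
The maxima of these cubics for $\alpha\geq0$ are below $-860$ and $-70$,
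respectively. This proves (ii).

Suppose that $W=1$ and $\nabla W=0$ at a point of $D_R$ other than $P$. By
(\ref{vprime}), it has $s>0$. Write $W=Az^4f_4-Bz^5f_5+cz^6f_6$ with
$f_n=\cosh ns+(ns)^4/12$. Then $W_\alpha-4W<0$ gives
\[
 e^s\leq z<(1+2/c)f_5/f_6\,.
\]
If $e^s\geq2$, then $f_6/f_5\geq5/4$ and the right-hand side is less than two.
So $e^s<2$. Using $e^{-4s}-e^{-6s}\leq4/27$ and $2\cdot5^4<6^4$, we get
$e^sf_5\leq\frac{29}{27}f_6$. Hence $e^x<\frac{29}{27}(1+2/c)<z_+$, and $x<1$.

It follows that $v(y)\leq1$ and $Q\geq(1-v(x))/2>0$. Moreover,
$v_5-6v_4=z^4(625Bz-512A)>0$ and $s\leq x/2$. The equation $W_x=0$ now requires
\[
 -\frac{v'(x)}{1-v(x)}\geq\frac4x+3\,.
\]
But the factorization of $1-v$ in (\ref{vprime}) bounds the left-hand side by
$4+\coth(x/2)\leq4+2/x+x/6$, which is smaller for $x<1$. This contradiction
proves (i).

\paragraph{The bound $\theta_L>3\pi/4$, for $3/2\leq c\leq5/2$.}
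Suppose that $\theta_L\leq3\pi/4$, and let $\zeta=-\alpha$. Initially $x>0$ and
$\dot x>0$; in the limiting case this follows from (\ref{start}). For
$0\leq\zeta\leq0.7$ we have $v_4,v_5<0$, and for $0\leq x\leq1/6$ we have
$-v'(x)\geq15x$. Since $s=\zeta+x$,
\begin{equation}\label{push}
 \ddot x\geq30x+(1+x/\zeta)^3f(\zeta)\,,\qquad
 f=-\tfrac16\zeta^3(4v_4+\zeta v_5)>0\,.
\end{equation}
The orbit therefore cannot come to rest before it reaches $\zeta=0.7$. We show
that it leaves $D_L$ first.

The function $b=-(4v_4+\zeta v_5)/z^4$ is concave in $z$, because
\[
 -\frac{d^2b}{dz^2}=\frac{1024A}{z^2}+\frac{3125B}{z}+1296c\,(12\zeta-10)>0\,.
\]
Since $\zeta^3z^4$ is log-concave in $z$ for $\zeta<1$, so is $f$. At
$\zeta=0.3$ and $0.7$, $f$ exceeds $4.04$ and $3.64$ for $c=3/2$, and $3.55$ and
$4.66$ for $c=5/2$. On the interval $0.3\leq\zeta\leq0.7$, (\ref{push}) thus
gives $\ddot x\geq3.5+45x$.

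The quantity $\dot x^2/8+(v(x)-1)/2$ starts at zero and has the derivative
$-\dot xQ_x\geq0$. Energy conservation therefore gives $\dot y^2/8\leq1/2-Q$.
In the bound
\[
 -Q\leq\frac1{12}\bigl((\zeta+\tfrac16)e^{-\zeta}\bigr)^4\,\frac{|v_4|}{z^4}\,,
\]
the first factor increases and the second decreases with $\zeta$ on our
interval. On $[0.3,0.4]$, $[0.4,0.5]$ and $[0.5,0.7]$, their product is at most
$0.0209\cdot511$, $0.0268\cdot396$ and $0.0344\cdot300$, respectively. Hence
$-Q<0.9$ and $|\dot y|<3.35$.

Let $T$ be the duration of the final crossing from $\zeta=0.3$ to the first
arrival at $\zeta=0.7$. During this time, $x$ increases by at least
\[
 x_*(T)=\frac{3.5}{45}\bigl(\cosh(\sqrt{45}\,T)-1\bigr)\,.
\]
Since $x_*(0.28)>0.18>1/6$, we must have $T<0.28$. But $2\zeta=-x-y$ then
implies
\[
 0.8\leq3.35\,T-x_*(T)<3.35\cdot0.28-0.18<0.76\,,
\]
where we used that $3.35\,T-x_*(T)$ increases for $T\leq0.28$. This
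contradiction proves $\theta_L>3\pi/4$.

\end{document}
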